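\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title{On the rank of a power of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(x,y)$ be a polynomial in two groups of variables, over a field of characteristic zero. Its \emph{rank} is the least number of products $A(x)B(y)$ of which it is the sum. The rank generalizes the number of terms, and it governs the width of the \emph{read-once oblivious algebraic branching programs} computing $f$. In 2025, Armand, Dwivedi, Hansen, Limaye, Srinivasan and Tavenas asked whether a polynomial can be hard for such programs while one of its powers is easy. We show that it can: for every $\ell\geq 2$, we construct polynomials whose $\ell$-th power has at most $s$ terms and degree at most $s$, but which need width $s^{c\sqrt{\log s}}$ in every order of the variables. We prove also that the loss is bounded by a function of the width alone: if some power of $f$ has rank $t$, then $f$ has rank at most $(4t)^{3t}$, whatever the degree, the exponent and the number of variables. This extends to the rank the theorem on numbers of terms conjectured by R\'enyi and Erd\H{o}s and proved by Schinzel.
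\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a polynomial with complex coefficients. In 1947, R\'enyi \cite{R47} gave an example in which $f^2$ has fewer terms than $f$. Two years later, Erd\H{o}s \cite{E49} showed that the square of a polynomial with $T$ terms may have only $O(T^{1-c})$ terms, for some $c>0$, and Verdenius \cite{V49} reached an exponent close to $0.81$. Higher powers were studied by Coppersmith and Davenport \cite{CD91}.

R\'enyi and Erd\H{o}s conjectured that $T$ is nevertheless bounded in terms of the number of terms of $f^2$. Schinzel \cite{S87} proved this in 1987, for all powers. In 2009, Schinzel and Zannier \cite{SZ09} improved his bound: if $f^\ell$ has $t\geq 2$ terms, then $T\leq (4\ell)^{t-2}+1$. The qualitative statement was extended to compositions by Zannier \cite{Z08} and to roots of monic equations by Fuchs, Mantova and Zannier \cite{FMZ18}.

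The number of terms is a special case of a more flexible invariant. If the variables are divided into two groups $x$ and $y$, the \emph{rank} of $f(x,y)$ is the least number of summands in an expression:
\[ f(x,y)=A_1(x)B_1(y)+\cdots+A_r(x)B_r(y). \]
The number of terms of a polynomial $g$ in one variable is the rank of $g(xy)$. But the polynomials $A_i$ and $B_i$ are arbitrary, so a bound on the rank gives no control of the exponents which occur in $f$.

In complex geometry this invariant is known as the \emph{Hermitian rank}. The rank of the multiples of $P^\ell$ was bounded from below by D'Angelo and Lebl \cite{DL12} for $P=1+\|z\|^2$, and by Al Helal and Lebl \cite{AL25} for $P$ of bidegree at most $(1,1)$. In algebraic complexity, a theorem going back to Nisan \cite{N91} expresses in terms of ranks the least width of a \emph{read-once oblivious algebraic branching program} (briefly, an \emph{roABP}) computing a given polynomial.

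In characteristic zero, most of the standard models of computation are closed under taking factors, and therefore under extracting roots. This holds for circuits \cite{K89}, for general branching programs \cite{ST21}, and for formulas and circuits of constant depth \cite{BKRRSS25}. Armand, Dwivedi, Hansen, Limaye, Srinivasan and Tavenas \cite{ADHLST25} proved that roABPs are closed neither under taking factors nor under raising to large powers. In Section 6 of their paper they raise the remaining question, that of roots: \emph{can $f^\ell$ have a small roABP while $f$ has none?} Their hard factors come from the product $\prod_i(x_i^d-1)$ of von zur Gathen and Kaltofen \cite{GK85}, which is squarefree. The classical sparse squares do not decide the question either, as they give only a polynomial gap.

\medskip

\emph{The purpose of this paper is to answer this question in characteristic zero, both for polynomial width and for bounded width.} The two answers are opposite:
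\begin{itemize}
\item For every $\ell\geq 2$, there are polynomials $F$ such that $F^\ell$ has at most $s$ terms and degree at most $s$, while every roABP computing $F$ has width at least $s^{c\sqrt{\log s}}$. Here $c>0$ depends only on $\ell$, and $s$ is arbitrarily large (Theorem \ref{thm:separation}). Thus \emph{roABPs of polynomial size are not closed under extracting roots}, not even square roots.
\item If $f^\ell$ has rank $t$, then $f$ has rank at most $(4t)^{3t}$ (Theorem \ref{thm:bound}). Thus \emph{the conjecture of R\'enyi and Erd\H{o}s holds for the rank}, and roABPs of bounded width are closed under extracting roots (Corollary \ref{cor:width}).
\end{itemize}

As far as we know, no bound on the rank of $f$ independent of its degree was available before, even for $\ell=2$. Bounds which depend on the degree follow from the binomial series; for the number of terms, see \cite{HCQG26} and the references given there.

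\medskip

The proofs of Schinzel and Zannier use simultaneous approximation of the exponents, which has no counterpart for the rank. We argue geometrically instead. A power of rank $t$ defines a curve in $\PP^{t-1}$, which is everywhere tangent to a one-parameter family of hyperplanes. The points of tangency lie in subspaces of codimension two. An auxiliary form passing through sufficiently many of those subspaces has to contain the curve. Repeating this, we reach a variety of bounded degree over which the root can already be extracted. The use of an auxiliary form with too many zeros is in the tradition of Stepanov's method \cite{St69}. Counting dimensions modulo two coprime forms in order to control their common zeros on a curve is an idea found in the work of Corvaja and Zannier \cite{CZ08} on greatest common divisors.

The construction of the examples combines the geometric sums of \cite{GK85} with truncated binomial series, which occur already in the examples of \cite{R47,CD91}. They are arranged so that $n$ long geometric sums are multiplied together in one coefficient of the polynomial, whereas at most one of them survives in each coefficient of its power. We pass from the number of terms to the rank by a monomial substitution, as was done in \cite{FSTW21,ADHLST25} with other substitutions.

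\medskip

The paper is organized in the following way. In Section \ref{sec:rank} we define the rank and recall its relation with branching programs. In Section \ref{sec:models} we introduce the \emph{models} of a power and prove their basic properties. In Section \ref{sec:bound} we use them to bound the rank of a root. In Section \ref{sec:examples}, which is independent of Sections \ref{sec:models} and \ref{sec:bound}, we construct the examples and we say what remains open.

\section{The rank of a polynomial and its branching programs}\label{sec:rank}

In this section we fix the vocabulary concerning ranks and branching programs. Then we reduce the study of the rank of a power to the case of two variables.

\medskip

Unless otherwise stated, $\K$ denotes a field of characteristic zero and $\ell\geq 2$ is an integer. Logarithms are natural.

\begin{definition}
Let $x$ and $y$ be two disjoint finite sets of variables and let $f\in\K[x,y]$. The \textbf{coefficient matrix} of $f$ has its rows indexed by the monomials in $x$ and its columns by the monomials in $y$, each entry being the coefficient in $f$ of the product of the two monomials. The \textbf{rank} $\rk f$ is the rank of this matrix.
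\end{definition}

Equivalently, $\rk f$ is the least number of products $A(x)B(y)$ whose sum is $f$. It does not change when $\K$ is extended.

\begin{example}\label{ex:terms}
If $g\in\K[w_1,\dots,w_n]$, then the coefficient matrix of $g(x_1y_1,\dots,x_ny_n)$ is diagonal, and its rank is the number of terms of $g$. R\'enyi's polynomial \cite{R47} gives in this way a polynomial of rank $29$ whose square has rank $28$. On the other hand, $A(x)-B(y)$ has rank at most $2$, however many terms it has.
\end{example}

\begin{definition}
Let $f\in\K[x_1,\dots,x_N]$ and let $\tau$ be a permutation of $\{1,\dots,N\}$. An \textbf{roABP computing $f$ in the order $\tau$} is an expression:
\[ f=M_1(x_{\tau(1)})\,M_2(x_{\tau(2)})\cdots M_N(x_{\tau(N)}), \]
in which each $M_i$ is a matrix of polynomials in one variable, $M_1$ being a row and $M_N$ a column. Its \textbf{width} is the largest number of rows or columns of the matrices $M_i$.
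\end{definition}

A nonzero polynomial with at most $s$ terms has an roABP of width at most $s$ in every order. In general, one has the following result of Nisan \cite{N91}, stated in this form in \cite[Lemma 4.5.8]{F14} (see also \cite[Section 2]{ADHLST25}):

\begin{theorem}[{\bf Nisan's characterization}]\label{thm:nisan}
The least width of an roABP computing $f\neq 0$ in the order $\tau$ is the maximum, for $1\leq i\leq N$, of the rank of $f$ relative to the partition $\{x_{\tau(1)},\dots,x_{\tau(i)}\}\sqcup\{x_{\tau(i+1)},\dots,x_{\tau(N)}\}$.
\end{theorem}

If $p$ is a polynomial in $y$ with coefficients in a $\K$-algebra, we denote by $\langle p\rangle$ the $\K$-vector space spanned by its coefficients.

\begin{lemma}\label{lem:reduction}
Let $f$ be a nonzero polynomial in two groups of variables. Then there exists $\varphi\in\K(x)[y]$, where $x$ and $y$ are now single variables, such that:
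\[ \varphi(0)=1,\qquad \dim\langle\varphi\rangle=\rk f,\qquad \dim\langle\varphi^\ell\rangle=\rk f^\ell. \]
\end{lemma}

\begin{proof}
Choose $b>\deg f^\ell$ and substitute $x^{b^{i-1}}$ for the $i$-th variable of the first group and $y^{b^{j-1}}$ for the $j$-th variable of the second one. This is a ring morphism. It changes the coefficient matrices of $f$ and $f^\ell$ only by zero rows and columns. We may therefore assume that $x$ and $y$ are single variables. A translation of $y$ does not change the ranks, so we may also assume that $f(x,0)\neq 0$. As the rank of a polynomial $g\in\K[x][y]$ is $\dim\langle g\rangle$, it is enough to take $\varphi:=f/f(x,0)$.
\end{proof}

\section{The models of a power}\label{sec:models}

In this section we attach to a power $\varphi^\ell$ a class of polarized varieties, its \emph{models} (see Definition \ref{def:model}). Over each model, $\varphi^\ell$ is a specialization of a polynomial $\gamma$ which need not be a power. We show how to pass from a model to a smaller one, and we bound the spaces containing the coefficients of the factors of $\gamma$. We end with a numerical lemma about Hilbert functions.

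\medskip

Here and until the end of the proof of Theorem \ref{thm:bound}, $\K$ is algebraically closed and $\Omega$ is an algebraic closure of $\K(x)$. We fix $\varphi\in\K(x)[y]$ with $\varphi(0)=1$ and we set $t:=\dim\langle\varphi^\ell\rangle$. Choose a basis $a_0=1,a_1,\dots,a_{t-1}$ of $\langle\varphi^\ell\rangle$. Then:
\begin{equation}\label{eq:expansion}
\varphi^\ell=\sum_{i=0}^{t-1}a_i\,B_i(y),\qquad B_i\in\K[y],\quad B_0(0)=1,\quad B_i(0)=0\ \text{ for } i\geq 1.
\end{equation}
Let $v_0,\dots,v_{t-1}$ be the homogeneous coordinates of $\PP^{t-1}$.

\begin{definition}\label{def:model}
A \textbf{model} $(Z,z)$ of $\varphi^\ell$ consists of a normal irreducible projective variety $Z$ over $\K$, a finite morphism $\nu:Z\to\PP^{t-1}$, not necessarily surjective, and a point $z\in Z(\Omega)$ such that $\nu(z)=[a_0:\dots:a_{t-1}]$. Set $H:=\nu^*\mathcal{O}(1)$. The \textbf{dimension} of the model is $d:=\dim Z$ and its \textbf{degree} is the intersection number $\delta:=H^d$.
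\end{definition}

For instance, $\PP^{t-1}$ itself is a model of dimension $t-1$ and degree $1$.

Given a model, we consider its graded ring of sections:
\[ S:=\bigoplus_{k\geq 0}S_k,\qquad S_k:=H^0(Z,H^{\otimes k}). \]
It is an integrally closed domain, because $Z$ is normal and $H$ is ample. We view the $v_i$ as elements of $S_1$. As $a_0=1$, the section $v_0$ does not vanish at $z$. For $u\in S_k$, we set:
\[ u_z:=(u/v_0^k)(z)\in\Omega. \]
Similarly, if the coefficients of $p\in\K(Z)[y]$ are regular where $v_0\neq 0$, we denote by $p_z\in\Omega[y]$ the polynomial obtained by evaluating them at $z$. The polynomial announced above is:
\begin{equation}\label{eq:gamma}
\gamma:=\sum_{i=0}^{t-1}\frac{v_i}{v_0}\,B_i(y)\ \in\ \K(Z)[y].
\end{equation}
By (\ref{eq:expansion}), one has $\gamma(0)=1$ and $\gamma_z=\varphi^\ell$.

\begin{lemma}\label{lem:cut}
Let $(Z,z)$ be a model of dimension $d$ and degree $\delta$. If $k\geq 1$ and if $r\in S_k\setminus\{0\}$ satisfies $r_z=0$, then there exists a model of dimension $d-1$ and of degree at most $k\delta$.
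\end{lemma}

\begin{proof}
The point $z$ lies on an irreducible component $Z_1$ of the divisor $\dv r$. As $H$ is ample, $H^{d-1}\cdot Z_1\leq H^{d-1}\cdot\dv r=k\delta$. The normalization of $Z_1$ is finite and birational over $Z_1$, and $z$ lifts to it because $\Omega$ is algebraically closed.
\end{proof}

The next bound is standard. We include a proof for completeness.

\begin{lemma}\label{lem:hilbert}
For a model of dimension $d$ and degree $\delta$, one has $\dim S_k\leq\delta\binom{k+d}{d}$ for all $k\geq 0$.
\end{lemma}

\begin{proof}
The case $d=0$ is clear. If $d\geq 1$, compose $\nu$ with a general linear projection. This gives a finite morphism $\lambda:Z\to\PP^d$ of degree $\delta$, with $\lambda^*\mathcal{O}(1)=H$. As the characteristic is zero, $\lambda$ is \'etale above a general point $o$.

Vanishing to order at least $k+1$ at the $\delta$ points of $\lambda^{-1}(o)$ imposes at most $\delta\binom{k+d}{d}$ linear conditions on $S_k$. If a nonzero section $u$ satisfied them, then $\lambda_*(\dv u)$ would be an effective divisor of degree $k\delta$ in $\PP^d$, having multiplicity at least $(k+1)\delta$ at $o$. This is impossible.
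\end{proof}

The factors of $\gamma$ may have many more linearly independent coefficients than $\gamma$ has. Nevertheless, those coefficients stay in a fixed space:

\begin{lemma}\label{lem:gauss}
If $p\in\K(Z)[y]$ divides $\gamma$ and $p(0)=1$, then $\langle v_0\,p\rangle\subset S_1$. In particular, $p_z$ is defined.
\end{lemma}

\begin{proof}
Write $\gamma=pq$, so that $q(0)=1$. For a prime divisor $Y$ of $Z$, denote by $w_Y$ the minimum of the orders along $Y$ of the coefficients of a polynomial. By Gauss' lemma, $w_Y(\gamma)=w_Y(p)+w_Y(q)$. As $w_Y(q)\leq 0$, we get:
\[ w_Y(p)\geq w_Y(\gamma)\geq-\ord_Y(v_0). \]
The coefficients of $v_0\,p$ are therefore rational sections of $H$ without poles in codimension one. They are regular, because $Z$ is normal.
\end{proof}

Our last lemma says that a Hilbert function of moderate growth has somewhere a small second difference. For a function $h$ on the integers, we write:
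\[ \Delta^2h(k):=h(k)-2h(k-1)+h(k-2). \]

\begin{lemma}\label{lem:growth}
Set $M:=(4t)^3$. Let $h$ be a non-negative function on the integers, such that $h(-1)=0$, $h(0)=1$ and $h(M)\leq(M+1)^{t-1}$. Then there exists $k\in\{1,\dots,M\}$ with:
\[ (2k+1)\,\Delta^2h(k)<h(k). \]
\end{lemma}

\begin{proof}
Assume the contrary and set $\varepsilon:=(2M+1)^{-1/2}$. Then $\Delta^2h(k)\geq\varepsilon^2h(k)$ for $1\leq k\leq M$. The numbers $b_k:=(1-\varepsilon)h(k)-h(k-1)$ satisfy $b_0>0$ and:
\[ (1+\varepsilon)\,b_k-b_{k-1}=\Delta^2h(k)-\varepsilon^2h(k)\geq 0\qquad(1\leq k\leq M). \]
Hence they are positive for $0\leq k\leq M$, which gives $h(M)\geq(1-\varepsilon)^{-M}$. Consequently:
\[ \log h(M)\geq\varepsilon M\geq\sqrt{M/3}=\frac{8}{\sqrt3}\,t^{3/2}. \]
On the other hand, $\log h(M)\leq t\,(\log 65+3\log t)$, because $M+1\leq 65\,t^3$. But the minimum of the function $\frac{8}{\sqrt3}\sqrt t-3\log t$, reached at $t=27/16$, is greater than $4.4$, while $\log 65<4.2$. This is a contradiction.
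\end{proof}

\section{A bound for the rank of a root}\label{sec:bound}

In this section we show that over a model of small degree, either $\gamma$ is an $\ell$-th power or a section of small degree vanishes at $z$ (see Proposition \ref{prop:auxiliary}). We deduce the bound on the rank by a descent, summarized in the diagram (\ref{eq:chart}). Then we give its consequences for branching programs and for Hermitian polynomials.

\subsection{The auxiliary section}

The simplest example shows the mechanism of the proof.

\begin{example}
Take $\varphi=1+xy$ and $\ell=2$, so that $t=3$. Over the model $\PP^2$, one has $v_0\gamma=v_0+v_1y+v_2y^2$, which is not a square up to a scalar. For each $\eta\in\K$, the two equations $\gamma(\eta)=\gamma'(\eta)=0$ define a point of $\PP^2$. When $\eta\neq0$, the curve $x\mapsto[1:2x:x^2]$ passes through it, because $\varphi^2$ has only double roots. Five such points lie on a conic. Its restriction to the curve has degree at most $4$ and five zeros, hence it vanishes. This conic is $v_1^2=4v_0v_2$, and over it $\gamma$ is a square.
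\end{example}

\begin{proposition}\label{prop:auxiliary}
Set $M:=(4t)^3$. Let $(Z,z)$ be a model of dimension $d$ and degree $\delta\leq M^{t-1-d}$. If $\gamma$ is not an $\ell$-th power in $\K(Z)[y]$, then there exist $k\in\{1,\dots,M\}$ and $r\in S_k\setminus\{0\}$ such that $r_z=0$.
\end{proposition}

\begin{proof}
Factor $\gamma=\prod_i\pi_i^{e_i}$, where the $\pi_i\in\K(Z)[y]$ are distinct irreducible polynomials with $\pi_i(0)=1$. Define:
\[ p:=\prod_{\ell\,\nmid\, e_i}\pi_i,\qquad P:=v_0\,p,\qquad E:=\langle P\rangle. \]
By hypothesis, $p$ has positive degree. It has only simple roots, as the characteristic is zero. By Lemma \ref{lem:gauss}, the polynomials $(\pi_i)_z$ are defined and $E\subset S_1$. Note that $v_0=P(0)\in E$.

\medskip
$\bullet$ \emph{Every root of $p_z$ is multiple.}
Suppose that $\beta\in\Omega$ is a simple root of $p_z$. Among the indices $i$ with $\ell\nmid e_i$, exactly one is such that $(\pi_i)_z$ vanishes at $\beta$, and it does so to order one. The multiplicity of $\beta$ as a root of $\gamma_z$ is then congruent to this $e_i$ modulo $\ell$. This contradicts $\gamma_z=\varphi^\ell$. Therefore we may write:
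\begin{equation}\label{eq:pz}
p_z=\prod_j(1-\theta_jy)^{\mu_j},\qquad \theta_j\in\Omega^*,\quad\mu_j\geq 2,
\end{equation}
the product being possibly empty.

In particular $p\notin\K[y]$, since otherwise $p_z=p$ would have a simple root. Hence $\dim E\geq 2$. If all the $\theta_j$ belong to $\K$, then $u\mapsto u_z$ maps $E$ into $\K$, and any nonzero element $r$ of its kernel satisfies the conclusion with $k=1$. \emph{We assume from now on that some $\theta_j$ is not in $\K$.}

\medskip
$\bullet$ \emph{A family of regular sequences.}
Let $A$ be the integral closure of the graded ring $\K[E]\subset S$ in its own field of fractions. It is a normal graded domain, finite over $\K[E]$. As $S$ is integrally closed, $A$ is a graded subring of $S$. The space $E$ contains two elements with non-constant quotient, so the Krull dimension $m$ of $A$ is at least $2$.

Denote by $P'$ the derivative of $P$ with respect to $y$. We claim that \emph{for all but finitely many $\eta\in\K$, the elements $P(\eta),P'(\eta)\in A_1$ form a regular sequence in $A$.}

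Indeed, let $W\subset\operatorname{Spec}A\times\mathbb{A}^1$ be the closed set defined by $P=P'=0$. Since $P$ has only simple roots, $W$ does not dominate $\operatorname{Spec}A$. Its fibre over a point of $\operatorname{Spec}A$ is finite, unless all the elements of $E$ vanish at that point. This happens only at the vertex of the cone, because $A$ is finite over $\K[E]$. Thus $\dim W\leq\max(m-1,1)=m-1$. It follows that, for all but finitely many $\eta$, the common zeros of $P(\eta)$ and $P'(\eta)$ have codimension at least two in $\operatorname{Spec}A$. In a normal noetherian domain, the associated primes of a nonzero principal ideal have height one. Hence $P(\eta)\neq0$ and $P'(\eta)$ is not a zero divisor modulo $P(\eta)$, as claimed.

Set $h(k):=\dim A_k$. For such a value of $\eta$, the ideal $I_\eta:=(P(\eta),P'(\eta))$ of $A$ satisfies:
\begin{equation}\label{eq:koszul}
\dim\,(A/I_\eta)_k=\Delta^2h(k)\qquad\text{for all }k\geq 1.
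\end{equation}

\medskip
$\bullet$ \emph{Choice of the degree $k$.}
By Lemma \ref{lem:hilbert} and our hypothesis on $\delta$:
\[ h(M)\leq\dim S_M\leq M^{t-1-d}\,(M+1)^d\leq(M+1)^{t-1}. \]
Lemma \ref{lem:growth} provides $k\in\{1,\dots,M\}$ such that:
\begin{equation}\label{eq:k}
(2k+1)\,\Delta^2h(k)<h(k).
\end{equation}

\medskip
$\bullet$ \emph{A bound for the poles.}
Choose a finite extension of $\K(x)$ inside $\Omega$, over which $z$ is defined and which contains all the $\theta_j$. It is the function field of a smooth projective curve $C$ over $\K$. Let $(\theta_j)_\infty$ be the divisor of poles of $\theta_j$ on $C$, and set:
\[ D:=\sum_j\mu_j\,(\theta_j)_\infty,\qquad n:=\deg D>0. \]
By (\ref{eq:pz}), the poles of the coefficients of $p_z$ are bounded by $D$. Therefore the poles of $u_z$ are bounded by $iD$ whenever $u\in\K[E]$ is homogeneous of degree $i$. The same holds for every $u\in A_i$, because $u$ satisfies a homogeneous equation of integral dependence over $\K[E]$. In particular:
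\begin{equation}\label{eq:fewzeros}
\text{if $u\in A_k$ and $u_z\neq 0$, then $u_z$ has at most $kn$ zeros on $C$,}
\end{equation}
counted with multiplicities.

\medskip
$\bullet$ \emph{Construction of $r$.}
For $\eta\in\K^*$, consider the effective divisor:
\[ \Gamma_\eta:=\sum_{\theta_j\notin\K}(\mu_j-1)\,(1-\theta_j\eta)_0, \]
where $(\,\cdot\,)_0$ denotes the divisor of zeros on $C$. The function $1-\theta_j\eta$ has the same poles as $\theta_j$, and $\mu_j-1\geq\mu_j/2$. Hence $\deg\Gamma_\eta\geq n/2$.

A given point of $C$ belongs to the support of $\Gamma_\eta$ for only finitely many $\eta$. We may thus choose successively $\eta_1,\dots,\eta_{2k+1}\in\K^*$ satisfying (\ref{eq:koszul}), such that the supports of $D,\Gamma_{\eta_1},\dots,\Gamma_{\eta_{2k+1}}$ are pairwise disjoint. By (\ref{eq:koszul}) and (\ref{eq:k}), there exists a nonzero element:
\[ r\in A_k\cap I_{\eta_1}\cap\cdots\cap I_{\eta_{2k+1}}. \]

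\medskip
$\bullet$ \emph{The section $r$ vanishes at $z$.}
Let $\eta$ be one of the $\eta_i$ and let $c$ be a point of the support of $\Gamma_\eta$. Write $r=u\,P(\eta)+\tilde u\,P'(\eta)$ with $u,\tilde u\in A_{k-1}$. Then:
\[ r_z=u_z\,p_z(\eta)+\tilde u_z\,p_z'(\eta). \]
As $c$ is not in the support of $D$, the functions $u_z$, $\tilde u_z$ and $\theta_j$ are regular at $c$. By (\ref{eq:pz}), both $p_z(\eta)$ and $p_z'(\eta)$ are multiples of $\prod_j(1-\theta_j\eta)^{\mu_j-1}$ in the local ring of $C$ at $c$. Therefore the order of $r_z$ at $c$ is at least the multiplicity of $c$ in $\Gamma_\eta$.

Summing over all such $\eta$ and $c$, we find that $r_z$ has at least $(2k+1)\,n/2>kn$ zeros. By (\ref{eq:fewzeros}), $r_z=0$.
\end{proof}

\subsection{The descent}

We can now prove the analogue for the rank of Schinzel's theorem.

\begin{theorem}[{\bf The rank of a root}]\label{thm:bound}
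Let $f(x,y)$ be a nonzero polynomial in two groups of variables over a field of characteristic zero, and let $\ell\geq 2$. If $\rk f^\ell=t$, then:
\[ \rk f\leq(4t)^{3t}. \]
\end{theorem}

\begin{proof}
We may assume that $\K$ is algebraically closed. Let $\varphi$ be given by Lemma \ref{lem:reduction} and set $M:=(4t)^3$. Consider the models of $\varphi^\ell$ whose dimension and degree satisfy:
\[ \delta\leq M^{t-1-d}. \]
The space $\PP^{t-1}$ is one of them. Choose such a model $(Z,z)$ of least dimension.

If $\gamma$ were not an $\ell$-th power in $\K(Z)[y]$, then Proposition \ref{prop:auxiliary} and Lemma \ref{lem:cut} would give a model of dimension $d-1$ and of degree at most $M\delta\leq M^{t-1-(d-1)}$, contradicting our choice. Hence $\gamma=q^\ell$, with $q\in\K(Z)[y]$. As $\gamma(0)=1$, we may assume that $q(0)=1$.

By Lemma \ref{lem:gauss}, $\langle v_0\,q\rangle\subset S_1$. The polynomials $q_z$ and $\varphi$ have the same $\ell$-th power and the same constant term $1$, so they are equal. Thus $\langle\varphi\rangle$ is the image of $\langle v_0\,q\rangle$ under the linear map $u\mapsto u_z$. Lemma \ref{lem:hilbert} gives:
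\[ \rk f=\dim\langle\varphi\rangle\leq\dim S_1\leq\delta\,(d+1)\leq t\,M^{t-1}\leq M^t. \qedhere \]
\end{proof}

\noindent{\bf Summary of the proof.}
One starts from the model $\PP^{t-1}$ and follows the arrows of the diagram below.
\begin{equation}\label{eq:chart}
\xymatrix@C=6pc@R=3pc{
(Z,z) \ar[r]^-{\gamma\ \text{is a power}}_-{(\text{Lm.}\ \ref{lem:hilbert},\ \ref{lem:gauss})}
\ar@<-1ex>[d]_-{\begin{subarray}{c}\gamma\ \text{is not a power}\\ (\text{Prop.}\ \ref{prop:auxiliary})\end{subarray}}
& \rk f\leq\delta\,(d+1)\\
r\in S_k\setminus\{0\},\ \ r_z=0 \ar@<-1ex>[u]_-{(\text{Lm.}\ \ref{lem:cut})} &
}
\end{equation}
Each turn of the vertical loop lowers the dimension by one and multiplies the degree by at most $(4t)^3$. After at most $t-1$ turns, one leaves along the horizontal arrow.

\subsection{Consequences and limits of the theorem}

Applying Theorem \ref{thm:bound} to each partition occurring in Theorem \ref{thm:nisan}, we get:

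\begin{corollary}\label{cor:width}
Let $f$ be a polynomial over a field of characteristic zero. If some power $f^\ell$ is computed by an roABP of width $t$, then $f$ is computed in the same order by an roABP of width at most $(4t)^{3t}$.
\end{corollary}

In particular, the roots of polynomials of bounded width have bounded width. The roots of polynomials of width $O(\log N/\log\log N)$ have width polynomial in $N$.

If $r(z,\bar z)$ is a polynomial on $\mathbb{C}^n$, its \emph{Hermitian rank} is the rank of $r(x,y)$. Hence:

\begin{corollary}
If $r(z,\bar z)\neq0$ and $r^\ell$ has Hermitian rank $t$, then $r$ has Hermitian rank at most $(4t)^{3t}$, independently of $n$, of $\ell$ and of the degree of $r$.
\end{corollary}

\begin{remark}
By Example \ref{ex:terms}, Theorem \ref{thm:bound} contains the conjecture of R\'enyi and Erd\H{o}s, in any number of variables. In that special case it does not improve the bound of \cite{SZ09}: for fixed $\ell$, it gives $t\gg\log T/\log\log T$ instead of $t\gg\log T$.
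\end{remark}

\begin{remark}
Theorem \ref{thm:bound} does not extend to arbitrary factors: $x^m-y^m$ has rank $2$, and its quotient by $x-y$ has rank $m$. Nor does it extend to positive characteristic, for the same reason as in the case of the number of terms. If $p$ is an odd prime and $q=p^j$, then the square of $(1+xy)^{(q+1)/2}$ is $(1+xy)(1+x^qy^q)$ in characteristic $p$, and has rank $4$. By Lucas' theorem on binomial coefficients, the polynomial itself has rank at least $2^j$.
\end{remark}

\section{Polynomials of large rank having a sparse power}\label{sec:examples}

In this section we show that the bound of Theorem \ref{thm:bound} cannot be replaced by a polynomial one, even when the degree is polynomially bounded. We construct first a polynomial with many terms whose $\ell$-th power has few terms. Then we transform its number of terms into a rank, for all the balanced partitions of a new set of variables at once.

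\subsection{The construction}

Fix $\ell\geq 2$ and $n\geq 1$, and set:
\[ \Lambda:=(4\ell)^{n+1},\qquad m:=\Lambda^n,\qquad c_j:=2^{n-j},\qquad N_j:=(4\ell)^j\qquad(1\leq j\leq n). \]
We will use the two relations:
\begin{equation}\label{eq:weights}
\sum_{j>i}c_j=c_i-1,\qquad N_jc_j=2^n(2\ell)^j.
\end{equation}

Consider $2n$ variables $w_1,\dots,w_n,z_1,\dots,z_n$ and the polynomials:
\[ b_j:=1-w_j,\qquad g_j:=1+w_j+\cdots+w_j^{m-1}. \]
As $b_jg_j=1-w_j^m$, the number of terms of $b_j^Ag_j^B$ is bounded independently of $m$ as soon as $A\geq B$. This is the mechanism of the example of \cite{GK85}.

For $N\geq 2$, let $\psi_N$ be the truncated binomial series:
\[ \psi_N(u):=\sum_{i=0}^{N-1}\binom{1/\ell}{i}u^i. \]
One has $\psi_N^\ell\equiv 1+u$ modulo $u^N$, and $\deg\psi_N^\ell<\ell N$. Therefore:
\begin{equation}\label{eq:gap}
\text{every exponent $\alpha$ of $\psi_N^\ell$ satisfies either $\alpha\leq 1$ or $N\leq\alpha<\ell N$.}
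\end{equation}

Our polynomial is:
\begin{equation}\label{eq:f}
f:=\prod_{j=1}^n b_j^{c_j}\,\psi_{N_j}(u_j),\qquad\text{where}\quad u_j:=z_j\,\bigl(b_1\cdots b_{j-1}\,g_j^2\bigr)^{c_j}.
\end{equation}

\begin{proposition}\label{prop:terms}
The polynomial $f\in\Q[w,z]$ has the following properties:
\begin{enumerate}
\item $f$ has at least $\Lambda^{n^2}$ terms.
\item $f^\ell$ has at most $\Lambda^{4n}$ terms, and its degree in each variable is at most $\Lambda^{n+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The coefficient of $u$ in $\psi_N(u)$ is $1/\ell$. By (\ref{eq:weights}), the coefficient of $z_1\cdots z_n$ in $f$ is:
\[ \ell^{-n}\prod_{i=1}^n b_i^{2c_i-1}\,g_i^{2c_i}=\ell^{-n}\prod_{i=1}^n g_i\,(1-w_i^m)^{2c_i-1}. \]
It contains all the monomials $w_1^{a_1}\cdots w_n^{a_n}$ with $0\leq a_i<m$. There are $m^n=\Lambda^{n^2}$ of them.

\medskip
(2) Expanding $f^\ell$ in the variables $z_j$, we get:
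\begin{equation}\label{eq:fl}
f^\ell=\sum_\alpha\lambda_\alpha\,z^\alpha\prod_{i=1}^n b_i^{A_i}g_i^{B_i},\qquad A_i:=\ell c_i+\sum_{j>i}\alpha_jc_j,\quad B_i:=2\alpha_ic_i,
\end{equation}
where $\lambda_\alpha\in\Q$. By (\ref{eq:gap}), the sum is over vectors $\alpha$ such that, for each $j$, either $\alpha_j\leq 1$ or $N_j\leq\alpha_j<\ell N_j$.

\medskip
$\bullet$ \emph{For each $\alpha$, at most one index $i$ satisfies $B_i>A_i$.}
If $\alpha_i\leq 1$, then $B_i\leq 2c_i\leq\ell c_i\leq A_i$. If $\alpha_j\geq 2$ for some $j>i$, then $\alpha_j\geq N_j$, and (\ref{eq:weights}) gives:
\[ A_i\geq N_jc_j\geq 2\ell\,N_ic_i>B_i. \]
Thus the inequality $B_i>A_i$ is possible only when $i$ is the largest index with $\alpha_i\geq 2$.

\medskip
$\bullet$ \emph{Bounds for the exponents.}
One has $\alpha_j<\ell N_j<\Lambda$, so the sum (\ref{eq:fl}) has at most $\Lambda^n$ summands. Using (\ref{eq:weights}) again:
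\[ A_i\leq\ell\,2^n\sum_{j=0}^n(2\ell)^j\leq 2\ell\,(4\ell)^n=\frac{\Lambda}{2},\qquad B_i<2\ell\,N_ic_i\leq\frac{\Lambda}{2}. \]
Hence $b_i^{A_i}g_i^{B_i}$ has degree $A_i+(m-1)B_i\leq\Lambda m/2$. As $\Lambda m=\Lambda^{n+1}$, this proves the statement about degrees.

\medskip
$\bullet$ \emph{Counting the terms.}
If $A_i\geq B_i$, then:
\[ b_i^{A_i}g_i^{B_i}=(1-w_i)^{A_i-B_i}\,(1-w_i^m)^{B_i} \]
has at most $\Lambda^2$ terms. For the possible exceptional index, the bound on the degree shows that $b_i^{A_i}g_i^{B_i}$ has at most $\Lambda m$ terms. So each summand of (\ref{eq:fl}) has at most $\Lambda^{2n}m=\Lambda^{3n}$ terms, and $f^\ell$ has at most $\Lambda^{4n}$.
\end{proof}

\subsection{From the number of terms to the width}

The substitution of Example \ref{ex:terms} gives a large rank for one particular partition of the variables. To deal with every order, we use exponents forming a Vandermonde matrix. Given $g\in\K[\xi_1,\dots,\xi_{2n}]$, define $\widehat g\in\K[x_1,\dots,x_{4n}]$ by the substitution:
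\[ \xi_i=\prod_{j=1}^{4n}x_j^{\,j^{\,i-1}}\qquad(1\leq i\leq 2n). \]

\begin{lemma}\label{lem:lift}
The polynomials $g$ and $\widehat g$ have the same number of terms. This number is the rank of $\widehat g$ relative to any partition of $x_1,\dots,x_{4n}$ into two sets of $2n$ variables.
\end{lemma}

\begin{proof}
The monomial $\xi^a$ is sent to $\prod_jx_j^{Q_a(j)}$, where $Q_a(X):=\sum_ia_iX^{i-1}$. As $\deg Q_a<2n$, the vector $a$ is determined by any $2n$ of the values $Q_a(j)$. Therefore distinct monomials of $g$ give entries of the coefficient matrix of $\widehat g$ lying in distinct rows and in distinct columns.
\end{proof}

\begin{theorem}[{\bf Non-closure under roots}]\label{thm:separation}
Let $\ell\geq 2$ and $n\geq 1$, and set $s:=(4\ell)^{4n(n+1)}$. There is an explicit polynomial $F\in\Q[x_1,\dots,x_{4n}]$ such that, over every field of characteristic zero:
\begin{enumerate}
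\item $F^\ell$ has at most $s$ terms and total degree at most $s$. In particular, it is computed in every order by an roABP of width at most $s$.
\item Every roABP computing $F$, in any order, has width at least:
\[ s^{n/4}\geq s^{\,c\sqrt{\log s}},\qquad\text{where}\quad c:=\bigl(128\log(4\ell)\bigr)^{-1/2}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $F:=\widehat f$, where $f$ is the polynomial (\ref{eq:f}) in the $2n$ variables $w,z$. Note that $s=\Lambda^{4n}$ and that $F^\ell=\widehat{f^\ell}$.

(1) The bound on the number of terms follows from Proposition \ref{prop:terms} and Lemma \ref{lem:lift}. The substitution replaces each of the $2n$ variables by a monomial of degree at most $(4n)^{2n}$. Hence $\deg F^\ell\leq(4n)^{2n+1}\Lambda^{n+1}$. Since $(4n)^2\leq 8^{n+1}\leq\Lambda$, this is at most $\Lambda^{2n+2}\leq s$.

(2) Given an order, separate its first $2n$ variables from its last $2n$ ones. By Proposition \ref{prop:terms} and Lemma \ref{lem:lift}, the rank of $F$ relative to this partition is at least $\Lambda^{n^2}=s^{n/4}$. We conclude by Theorem \ref{thm:nisan}. The last inequality follows from $\log s\leq 8n^2\log(4\ell)$.
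\end{proof}

As in \cite{ADHLST25}, one may add dummy variables so that there are $s$ variables in all. One gets then a family in which the degree and the size of an roABP for $F^\ell$ are polynomial in the number of variables, while the width needed for $F$ is superpolynomial. This answers the question recalled in the introduction.

\subsection{Comparison of the two theorems}

Let $\rho(t)$ be the supremum of the ranks of the complex polynomials having a power of rank at most $t$. Theorem \ref{thm:bound} shows that it is finite. Together with the examples of Theorem \ref{thm:separation} for $\ell=2$, it gives, for some absolute constant $c'>0$ and all large $t$:
\[ c'\,(\log t)^{3/2}\ \leq\ \log\rho(t)\ \leq\ 3t\log(4t). \]

\begin{remark}
We have not determined the order of growth of $\rho$. In particular, we do not know whether $\rho$ is quasi-polynomial. The search for an exponential separation between a polynomial and one of its factors, also proposed in \cite[Section 6]{ADHLST25}, is not settled here.
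\end{remark}

\begin{remark}
The degrees of our examples in the individual variables grow with $s$. Whether roABPs of polynomial width and \emph{bounded individual degree} are closed under roots in characteristic zero is not decided by our results. The corresponding question for the number of terms is a special case of the factor sparsity conjecture (see \cite{BSV20,HCQG26}).
\end{remark}

\end{document}
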